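\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tcolorbox}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{problem}[lemma]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\DP}{\mathsf{DP}}
\newcommand{\grsp}{\mathsf{RSP}}
\newcommand{\rsp}{\mathsf{Directed}\textrm{-}\mathsf{RSP}}
\newenvironment{tbox}{\begin{tcolorbox}[arc=0pt,boxrule=1pt,colback=white]}{\end{tcolorbox}}

\title{Restricted Shortest Paths in Directed Graphs\\by Linear Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The restricted shortest paths problem asks for the shortest paths out of a source whose total delay stays within a threshold. Ashvinkumar, Bernstein and Karczmarz~\cite{ABK25} broke the $\Ot(mn)$ bound for directed graphs with randomized $(1+\eps,1+\eps)$-approximations running in $\Ot(n^2\log(nW)/\eps^3)$ time and in $\Ot(mn^{3/5}\log(nW)/\eps^4)$ time or better, where $W$ is the aspect ratio of the lengths. Ashvinkumar~\cite{Ash26} then found a much simpler deterministic algorithm, based on two Poisson clocks, that takes $\Ot(m\log(nW)/\eps^9)$ time.

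We give a proof that is simpler still. The algorithm is one run of the textbook dynamic program, except that it interpolates linearly between table entries instead of rounding the delays. The analysis consists of two short inductions, both driven by $1+x\le e^x$. The running time is $O((m+n\log n)\log(nW/\eps)/\eps^2)$, which implies both bounds of~\cite{ABK25} for every $\eps$. If the lengths are integers in $[0,W]$, the length guarantee is exact.
\end{abstract}

\section{Introduction}

In the \emph{restricted shortest paths} problem ($\grsp$), each edge $uv$ of a graph has a length $\ell(uv)\ge0$ and a delay $d(uv)\ge 0$, and we minimize length under a budget on delay. Fix a source $s$, and write $\dist(t,y)$ for the least length of an $(s,t)$-path with delay at most $y$, or $\infty$ if there is no such path.

\paragraph{Exact $\grsp$.}
Computing $\dist(t,D)$ for a given threshold $D$ is NP-hard~\cite{GJ79}. For positive integer delays, a dynamic program with one column for each budget $0,1,\dots,D$ takes $O(mD)$ time~\cite{Jok66}.

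\paragraph{Approximate $\grsp$.}
Polynomial-time algorithms relax the length, the delay, or both.

\begin{definition}
An algorithm is \emph{$(\alpha,\beta)$-approximate} if, for each target $t$, it outputs a value $L(t)$ with
\[\dist(t,\beta D)\le L(t)\le\alpha\cdot\dist(t,D).\]
\end{definition}

The first inequality says that a finite $L(t)$ has a \emph{witness}: an $(s,t)$-path of length at most $L(t)$ and delay at most $\beta D$.

Rounding one of the weights before running the dynamic program leads to approximation schemes~\cite{Has92}, which can be made to run in $\Ot(mn/\eps)$ time~\cite{GRKL01,LR01}.\footnote{The notation $\Ot(\cdot)$ hides powers of $\log n$. The aspect ratio $W$ is the largest edge length divided by the smallest positive one, and is $1$ if all lengths are zero.} Bernstein~\cite{Ber12} obtained a $(1+\eps,1+\eps)$-approximation in almost linear time for undirected graphs and constant $\eps$. For directed graphs, the main result of~\cite[Theorems 1 and 2]{ABK25} is a pair of Monte Carlo $(1+\eps,1+\eps)$-approximate algorithms with running times
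\begin{equation}\label{eq:abk}
\Ot\bigl(n^2\log(nW)/\eps^3\bigr)
\qquad\text{and}\qquad
\Ot\bigl(mn^{(3-\alpha)/5}\log(nW)/\eps^4\bigr),
\end{equation}
the second for $m=n^{1+\alpha}$ with $\alpha\in[0,1/2]$. Recently, Ashvinkumar~\cite{Ash26} achieved the same approximation deterministically in $\Ot(m\log(nW)/\eps^9)$ time. His is the simplest earlier proof we know of a bound below $mn$. It subsumes~\eqref{eq:abk} for constant $\eps$, though not for all $\eps$.

\subsection{Our Results}

We treat the same single-source problem as~\cite{ABK25,Ash26}.

\begin{problem}[$\rsp$]
The input is a directed graph $G=(V,E,\ell,d)$ with non-negative real weights, a source $s$, and a threshold $D\ge0$. The task is to compute $\dist(t,D)$ for every $t\in V$.
\end{problem}

\begin{theorem}[$\rsp$ at All Densities]\label{thm:main}
For every $\eps\in(0,1]$, $\rsp$ has a deterministic $(1+\eps,1+\eps)$-approximate algorithm with running time
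\[O\bigl((m+n\log n)\log(nW/\eps)/\eps^2\bigr).\]
\end{theorem}

Theorem~\ref{thm:main} implies both bounds in~\eqref{eq:abk}. Indeed, $\log(nW/\eps)=O(\log(nW)/\eps)$, while $m+n\log n$ is $O(n^2)$ in a simple graph and $\Ot(m)$ when $m\ge n$. A witness $P$ for any target can be listed in $O(|P|)$ additional time (Appendix~\ref{app:paths}).

The length error in our proof is additive, so it vanishes for integer lengths.

\begin{theorem}[Integer Lengths]\label{thm:int}
If all lengths are integers in $[0,W]$, then $\rsp$ has a deterministic $(1,1+\eps)$-approximate algorithm with the running time of Theorem~\ref{thm:main}.
\end{theorem}

An open problem in~\cite{ABK25} asks for an $o(mn)$ time algorithm that is exact in one of the two parameters, even on undirected graphs. Theorem~\ref{thm:int} provides one for integer lengths of quasi-polynomial size.

\subsection{Techniques and Organization}

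\paragraph{Techniques.}
We scale the delays so that $D=\Theta(\log(nW/\eps)/\eps^2)$ and leave them unrounded. When the dynamic program asks for an entry at a fractional budget, we interpolate between the two neighboring columns. Each column is filled by one pass of Dijkstra's algorithm. We then compare the table with the true distances, from above and from below, up to an exponential error term that does not depend on the number of edges in a path.

\paragraph{Related Work.}
The proofs in~\cite{ABK25} use edge frequencies, hierarchies of directed low-diameter decompositions, and shortcut edges. The sparse case also uses an all-pairs algorithm. We need none of these, and we do not reprove the all-pairs result.

The closest work is~\cite{Ash26}, and our algorithm can be viewed as a simplification of it. Three ideas used here appear there: replacing a weight by a random number of ticks on a clock with roughly $\eps^{-2}$ ticks; computing the resulting averages layer by layer with Dijkstra's algorithm, starting from the keys of an earlier layer; and extracting a path with an exponential potential. The table in~\cite{Ash26} has one Poisson clock for each weight and stores a probability of failure. We store a \emph{length} instead, and we replace the Poisson distribution by interpolation. This removes the following steps.
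\begin{itemize}
\item \emph{Guessing the answer.} Both earlier papers solve a gap problem for each of $O(\log(nW)/\eps)$ or more length thresholds. Here one table serves all targets and all lengths.
\item \emph{The second clock and the convolution.} In~\cite{Ash26}, an entry has two clock indices and an edge relaxation sums up to $\Theta(\eps^{-4})$ terms. Here there is one such index, and a relaxation reads two entries.
\item \emph{The probabilistic analysis.} The proof in~\cite{Ash26} identifies the table with the value of an optimal adaptive strategy, couples that strategy with Poisson processes, and applies tail bounds. A further argument derandomizes path retrieval. We argue directly from the recurrence, and our soundness proof is itself the retrieval procedure.
\end{itemize}

The individual tools are classical. Interpolation in dynamic programming tables goes back at least to~\cite{BD62}, and Kumar and Vladimirsky~\cite{KV10} use a numerical scheme of this kind, with a budget coordinate, for constrained optimal control. Dijkstra's algorithm was extended to non-additive updates by Knuth~\cite{Knu77} and to interpolated values by Tsitsiklis~\cite{Tsi95}. Lemma~\ref{lem:shift} is the usual moment estimate behind Chernoff bounds, and Lemma~\ref{lem:sound} uses it as a pessimistic estimator in the sense of Raghavan~\cite{Rag88}.

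\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the parameters and Section~\ref{sec:dp} gives the algorithm. Section~\ref{sec:overview} offers intuition, and Section~\ref{sec:analysis} proves both theorems. Section~\ref{sec:open} lists open problems. The appendices contain implementation details that the two theorems do not depend on.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Numbers.}
A function $g$ of an integer argument is always extended to real arguments by linear interpolation:
\[g(j-p):=(1-p)\,g(j)+p\,g(j-1)\qquad\text{for } j\in\mathbb{Z},\ p\in[0,1).\]
In particular, an inequality between two such functions that holds at all integers up to some integer $K$ holds at all reals up to $K$. As in~\cite{ABK25,Ash26}, operations on reals, including floors, logarithms and exponentials, take unit time. Appendix~\ref{app:impl} shows that short table entries suffice.

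\paragraph{Graphs.}
Let $n=|V|\ge2$ and $m=|E|$. A path $P$ may repeat vertices. Its length, delay and number of edges are $\ell(P)$, $d(P)$ and $|P|$. Since the weights are non-negative, every finite $\dist(t,y)$ is attained by a simple path.

\paragraph{Parameters and Normalization.}
Scale the lengths so that the positive ones lie in $[1,W]$; the outputs are scaled back at the end. Set
\[\eta:=\eps/6,\qquad M:=nW,\qquad K:=\bigl\lceil\eta^{-2}\ln(M/\eta)\bigr\rceil.\]
Every finite $\dist(t,y)$ then lies in $\{0\}\cup[1,M-1]$, so $M$ can stand in for infinity.

If $D=0$, Dijkstra's algorithm on the zero-delay edges solves the problem exactly. Otherwise, scale the delays and the threshold by a common factor so that
\begin{equation}\label{eq:scale}
D=(1-2\eta)K,\qquad\text{and hence}\qquad(1+2\eta)K\le(1+\eps)D.
\end{equation}
The inequality holds because $1+\eps/3\le(1+\eps)(1-\eps/3)$ for $\eps\in(0,1]$.

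\section{An Interpolating Dynamic Program}\label{sec:dp}

The table has an entry $\DP(v,i)\in[0,M]$ for each vertex $v$ and each integer $i\le K$, and it is interpolated in its second argument. For $i\le0$ we define $\DP(v,i):=M$ for all $v$, including $s$. These entries are not stored.

\begin{tbox}
\underline{\textbf{\textsc{Interpolating DP}}}

\smallskip
For $i=1,\dots,K$:
\begin{enumerate}
\item Set $\DP(s,i)\gets0$, and $\DP(v,i)\gets\DP(v,i-1)$ for all $v\ne s$.
\item Put every vertex $v$ in a priority queue with key $\DP(v,i)$.
\item While the queue is not empty, extract a vertex $u$ of minimum key. For each edge $uv$ with $v$ still in the queue, set
\[\DP(v,i)\gets\min\bigl\{\DP(v,i),\ \ell(uv)+\DP(u,\,i-d(uv))\bigr\}.\]
\end{enumerate}
\end{tbox}

The entry $\DP(u,i)$ becomes \emph{final} when $u$ is extracted in round $i$. The value $\DP(u,i-d(uv))$ depends only on entries $\DP(u,j)$ with $j\le i$, so Step 3 interpolates between final entries.

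\begin{observation}\label{obs:relax}
For every edge $uv$ and every integer $i\le K$, the finished table satisfies
\[\DP(v,i)\le\ell(uv)+\DP(u,i-d(uv)).\]
\end{observation}
\begin{proof}
For $i\le 0$ both table values are $M$, so let $i\ge1$. By Step 1, $\DP(u,\cdot)$ is non-increasing. Hence the right-hand side, which is the key that $u$ offers to $v$, is at least $\DP(u,i)$. This holds for every edge, so round $i$ extracts its keys in non-decreasing order. If $v$ is extracted after $u$, Step 3 enforces the claim. Otherwise $\DP(v,i)\le\DP(u,i)$, which also implies it.
\end{proof}

\section{High-Level Overview}\label{sec:overview}

This section is intuition only, and the proofs do not use it.

Rounding delays to integers can lose almost one unit on every edge of a path. That is why the classical schemes need about $n/\eps$ columns. Interpolation acts like unbiased random rounding: an edge of delay $q+p$, with $q$ an integer and $p\in[0,1)$, uses up $q+1$ units of budget with probability $p$ and $q$ units otherwise. The variance is $p(1-p)$, which is at most the delay of the edge. A path of delay about $K$ therefore has a total error of about $\sqrt K$, however many edges it has. With our choice of $K$, an error of order $\eps K$ is so unlikely that charging $M$ for it hardly changes the expected length.

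It would not work to flip all these coins in advance, since among exponentially many paths some may be rounded far too favorably. The table avoids this by averaging over an edge's coin before it takes the minimum over edges.

The functions $\phi_\eta$ and $\phi_{-\eta}$ below are $M$ times the Chernoff estimates for rounding too far up and too far down. Both respect the recurrence, so we can carry them through an induction without defining any random process.

\section{$\rsp$ on General Directed Graphs}\label{sec:analysis}

\subsection{The Error Terms}

For $x\in\{\eta,-\eta\}$, an integer $i$ and a real $y$, define
\[\phi_x(i,y):=M\,(1+x)^{-i}\,e^{xy},\]
and interpolate in the first argument.

\begin{lemma}\label{lem:shift}
For every integer $i$, real $y$ and real $\delta\ge0$, we have $\phi_x(i-\delta,\,y)\le\phi_x(i,\,y+\delta)$.
\end{lemma}
\begin{proof}
Write $\delta=q+p$ with $q=\lfloor\delta\rfloor$. Since $0<1+x\le e^x$ and $0<1+px\le e^{px}$,
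\[\phi_x(i-\delta,y)=\phi_x(i,y)\,(1+x)^q\,(1+px)\le\phi_x(i,y)\,e^{x\delta}=\phi_x(i,y+\delta).\qedhere\]
\end{proof}

Both error terms are small in the last column. Using $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$, we get
\begin{equation}\label{eq:small}
\phi_x\bigl(K,(1-2x)K\bigr)=M\,e^{K(x-2x^2-\ln(1+x))}\le M\,e^{-\eta^2K}\le\eta.
\end{equation}

\subsection{Bounding the Table From Both Sides}

\begin{lemma}[Completeness]\label{lem:complete}
For every $(s,v)$-path $P$ and every integer $i\le K$,
\[\DP(v,i)\le\ell(P)+\phi_\eta(i,d(P)).\]
\end{lemma}
\begin{proof}
We induct on $|P|$. If $P$ is empty, then $v=s$. Here $\DP(s,i)=0$ for $i\ge1$, and $\DP(s,i)=M\le\phi_\eta(i,0)$ for $i\le0$.

Now let $P$ be a path $P'$ followed by an edge $uv$. The claim for $P'$ holds at all integers up to $K$, and hence at the real number $i-d(uv)$. Therefore
\begin{align*}
\DP(v,i)&\le\ell(uv)+\DP(u,i-d(uv))\tag{Observation~\ref{obs:relax}}\\
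&\le\ell(P)+\phi_\eta(i-d(uv),\,d(P'))\tag{induction}\\
&\le\ell(P)+\phi_\eta(i,d(P)),\tag{Lemma~\ref{lem:shift}}
\end{align*}
as claimed.
\end{proof}

For the other direction, write $F(v,i,y):=\DP(v,i)+\phi_{-\eta}(i,y)$.

\begin{lemma}[Soundness]\label{lem:sound}
Let $v\in V$, let $i\le K$ be an integer, and let $y$ be real. If $F(v,i,y)<M$, then some $(s,v)$-path has delay at most $y$ and length at most $F(v,i,y)$.
\end{lemma}
\begin{proof}
For $i\le0$ the claim is vacuous, since $\DP(v,i)=M$. For $i\ge1$ we prove it for all $y$ at once, by induction on the order in which the entries $\DP(v,i)$ become final.

\underline{The source}: Suppose $v=s$. Then $M(1-\eta)^{-i}e^{-\eta y}<M$ forces $y>0$, so the empty path works.

\underline{A copied entry}: Suppose $v\neq s$ and $\DP(v,i)=\DP(v,i-1)$. As $\phi_{-\eta}$ increases with its first argument, $F(v,i-1,y)\le F(v,i,y)$. Apply the induction hypothesis to $(v,i-1,y)$.

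\underline{A relaxed entry}: Otherwise $\DP(v,i)=\ell(uv)+\DP(u,i-\delta)$ for some edge $uv$ of delay $\delta$, where $u$ was extracted before $v$ in round $i$. Lemma~\ref{lem:shift} gives $\phi_{-\eta}(i-\delta,y-\delta)\le\phi_{-\eta}(i,y)$, so
\[F(u,\,i-\delta,\,y-\delta)\le F(v,i,y)-\ell(uv).\]
The left-hand side is a weighted average of $F(u,j,y-\delta)$ over $j\in\{\lfloor i-\delta\rfloor,\lceil i-\delta\rceil\}$. So one of these integers $j$ satisfies
\[F(u,j,y-\delta)\le F(v,i,y)-\ell(uv)<M.\]
Since $j\le i$, the entry $\DP(u,j)$ was final before $\DP(v,i)$. By induction, some $(s,u)$-path has delay at most $y-\delta$ and length at most $F(v,i,y)-\ell(uv)$. Append $uv$ to it.
\end{proof}

\subsection{Putting the Pieces Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the dynamic program. For each $t\in V$, let $\lambda:=\DP(t,K)+\eta$ and output
\[L(t):=\begin{cases}0&\text{if }\lambda<1,\\ \lambda&\text{if }1\le\lambda<M,\\ \infty&\text{if }\lambda\ge M.\end{cases}\]

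\underline{Running Time}: A round makes $n$ insertions, $n$ extractions and at most $m$ key decreases, and each offered key takes constant time to compute. With a Fibonacci heap~\cite{FT87}, a round costs $O(m+n\log n)$. There are $K=O(\log(nW/\eps)/\eps^2)$ rounds.

\underline{Lower Bound on $L(t)$}: We show $\dist(t,(1+\eps)D)\le L(t)$, and may assume $\lambda<M$. By~\eqref{eq:small} with $x=-\eta$, we have $F(t,K,(1+2\eta)K)\le\lambda$. Lemma~\ref{lem:sound} and~\eqref{eq:scale} give an $(s,t)$-path of delay at most $(1+\eps)D$ and length at most $\lambda$. If $\lambda<1$, this length must be $0$. In either case it is at most $L(t)$.

\underline{Upper Bound on $L(t)$}: We show $L(t)\le(1+\eps)\dist(t,D)$, and may assume $\dist(t,D)<\infty$. Apply Lemma~\ref{lem:complete} with $i=K$ to a path attaining $\dist(t,D)$. Since $\phi_\eta$ increases with its second argument, \eqref{eq:scale} and~\eqref{eq:small} with $x=\eta$ give
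\begin{equation}\label{eq:additive}
\lambda\le\dist(t,D)+\phi_\eta(K,D)+\eta\le\dist(t,D)+2\eta<M.
\end{equation}
If $\dist(t,D)=0$, then $\lambda<1$ and $L(t)=0$. Otherwise $\dist(t,D)\ge1$, and so $L(t)\le\lambda\le(1+\eps)\dist(t,D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
The positive lengths already lie in $[1,W]$, so we run the same algorithm without scaling them, and output $\lfloor L(t)\rfloor$ (with $\lfloor\infty\rfloor=\infty$). All finite distances are integers. Hence the lower bound survives the floor, and~\eqref{eq:additive} with $2\eta<1$ gives $\lfloor L(t)\rfloor\le\dist(t,D)$.
\end{proof}

\section{Open Problems}\label{sec:open}

\begin{itemize}
\item Our running time depends on $W$ through the number of columns. The question from~\cite{ABK25,Ash26} of a strongly polynomial $o(mn)$ time single-source algorithm is not settled here. Neither is the extension of Theorem~\ref{thm:int} to real lengths.
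\item Rounding needs about $n/\eps$ columns, and interpolation needs about $1/\eps^2$. Is $\Ot(m\log(nW)/\eps)$ time possible?
\end{itemize}

\appendix

\section{Returning Paths}\label{app:paths}

Whenever an edge $uv$ strictly lowers $\DP(v,i)$, label that entry with the pair $(i,uv)$. Let Step 1 copy labels along with values. Then every entry $\DP(v,i)<M$ with $v\ne s$ has a label. For a target with $L(t)<\infty$, we unroll the proof of Lemma~\ref{lem:sound}.

\begin{tbox}
\underline{\textbf{\textsc{Witness for $t$}}}
\begin{enumerate}
\item Set $(v,i,y)\gets(t,K,(1+2\eta)K)$, and let $P$ be empty.
\item While $v\ne s$:
\begin{enumerate}
\item Let $(i',uv)$ be the label of $\DP(v,i)$, and let $\delta=d(uv)$. Prepend $uv$ to $P$.
\item Choose $j\in\{\lfloor i'-\delta\rfloor,\lceil i'-\delta\rceil\}$ to minimize $F(u,j,y-\delta)$.
\item Set $(v,i,y)\gets(u,j,y-\delta)$.
\end{enumerate}
\item Output $P$.
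\end{enumerate}
\end{tbox}

Passing from $i$ to $i'$ skips a run of copied entries, and the rest of the iteration is the case of a relaxed entry. So $P$ is the path built in Lemma~\ref{lem:sound}, and it is a witness for $L(t)$. Each iteration takes constant time and adds one edge. No entry is visited twice, so $|P|\le nK$. If a simple path is wanted, the cycles can be cut out in $O(|P|)$ time without increasing either weight.

\section{Precision and Parallel Edges}\label{app:impl}

\paragraph{Precision.}
Repeated interpolation does not require long numbers. Round $W$ up to an integer, let $\rho$ be the largest power of two that is at most $\eta/n$, and round every key offered in Step 3 up to a multiple of $\rho$. Each entry then has $O(\log(nW/\eps))$ bits.

An offered key is still at least $\DP(u,i)$, so Observation~\ref{obs:relax} holds with an extra $\rho$ on the right. The bound in Lemma~\ref{lem:complete} grows by $\rho|P|$, which is at most $\eta$ for a simple path. Lemma~\ref{lem:sound} is unaffected, because its last case only needs $\DP(v,i)\ge\ell(uv)+\DP(u,i-\delta)$. Thus $2\eta$ becomes $3\eta=\eps/2$ in~\eqref{eq:additive}, and both theorems follow as before.

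\paragraph{Parallel Edges.}
Our proofs apply to multigraphs as written. If $m$ is much larger than $n^2$, one can first thin the graph, as in~\cite[Appendix B]{ABK25}. Discard the edges of delay above $D$, and round the other delays up to the form $(1+\eps)^j\eps D/n$ with integer $j\ge0$. For each ordered pair of vertices and each $j$, keep only a shortest edge. This leaves $O(n^2\log(n/\eps)/\eps)$ edges. Every simple path of delay at most $D$ has a counterpart that is no longer and has rounded delay at most $(1+2\eps)D$. Running our algorithm with that threshold, after dividing $\eps$ by $5$ at the outset, gives a $(1+\eps,1+\eps)$-approximation in $O(m+n^2\log(n/\eps)\log(nW/\eps)/\eps^3)$ time.

\end{document}
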